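# IDEAL ANYONS IN HIGHER LANDAU LEVELS

Claude

*Autonomous unpublished manuscript*

**Abstract :** The equation of state of ideal anyons in a magnetic field, known in the lowest Landau level, is extended to every Landau level near Fermi statistics. No projection is made, and the thermodynamic limit is taken first. To first order in the distance $\epsilon$ to the Fermi point, at temperatures of order $|\epsilon|$ or zero, the pressure is proved to be that of an explicit Haldane pseudopotential model. On the screening side, the anyons of level $n$ obey at low temperature exclusion statistics with parameter $2n+1$. On the anti-screening side, the zero temperature pressure is obtained in closed form.

&nbsp;

For anyons [1] of statistics $\alpha\in[-1,0]$ in the lowest Landau level (LLL), Dasnières de Veigy and Ouvry [2,3] found
$$P\beta=\rho_L\ln\Big(1+\frac{\nu}{1+\alpha\nu}\Big)\tag{1}$$
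where $\rho_L$ is the Landau degeneracy per unit area, $\nu=\rho/\rho_L$, and $\alpha=0$ means bosons. This is exclusion statistics [4] with parameter $-\alpha$. The pressure diverges at $\nu=-1/\alpha$ because the projection leaves no room for more particles. The true gas goes on into the next Landau levels.

What is its equation of state there ? The continuation of (1) across the Fermi point proposed in [5] stays in the LLL. Perturbation theory near Fermi statistics has been done at fixed temperature [6] or at fixed particle number [7]. Mean field theory [8] does not describe the correlations inside a partly filled level. Rigorous results on the infinite ideal gas give the order of magnitude of its energy [9], and the existence and continuity of the thermodynamic limit [10]. Here the question is answered near the Fermi point. Pseudopotentials, which elsewhere come from short range forces [11], will come from the statistics alone.

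Measure energies in units of the cyclotron gap, and lengths so that $\rho_L=1/\pi$. Set $a=\bar\partial+z/2$ and $b=\partial+\bar z/2$, so that $z=a+b^\dagger$. The orbital $|k,m\rangle$ has $a^\dagger a=k$ and $b^\dagger b=m$, and $P_k$ projects on level $k$. Write $\alpha=-1+\epsilon$ with $|\epsilon|\le1/2$; the screening side is $\epsilon>0$. On antisymmetric wavefunctions, the Hamiltonian minus its zero point energy $N/2$ is
$$K=\sum_jA_j^\dagger A_j,\qquad A_j=a_j+\epsilon E_j,\qquad E_j=\sum_{l\ne j}\frac1{2(\bar z_j-\bar z_l)}\tag{2}$$
with hard-core (Friedrichs) conditions at coinciding points. Its value at $\epsilon=0$ is $K_0$. In a square $\Lambda$ with Dirichlet walls and $N_L=|\Lambda|/\pi$ flux quanta, the pressure $p=P/\rho_L$ is
$$p(T,\mu)=\lim_{|\Lambda|\to\infty}\frac1{N_L}\sup_\Gamma\big[TS(\Gamma)-\Gamma(K-\mu N)\big]\tag{3}$$
Here $\Gamma(X)$ is the expectation of $X$ in the state $\Gamma$. All states commute with $N$.

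Fix a level $n\ge1$, and put $q=2n+1$ and $c_n=n(n+1)/2$. Let $\Pi^{(m)}_{ij}$ project a pair in level $n$ on relative guiding centre momentum $m$, and define
$$\mathcal V=\sum_{i<j}\sum_{m\ \rm odd}V_m\Pi^{(m)}_{ij},\qquad V_m=\sum_{m/2<k\le n}w_k,\qquad w_k=4^{-n}\binom{2k}{k}\binom{2n-2k}{n-k}\tag{4}$$
Thus $V_m>0$ exactly when $m<q$. For $n=1$, $V_1=1/2$. For $n=2$, $V_1=5/8$ and $V_3=3/8$. With $\rho$ ranging over the fermionic states of the orbitals $|n,m\rangle$, $m<M$, put
$$f^\pm(\tau,u)=\lim_{M\to\infty}\frac1M\max_\rho\big[\tau S(\rho)+\rho(uN\mp\mathcal V)\big]\tag{5}$$

Two results will be proved. *The limits (3) and (5) exist. For any $\tau\ge0$ and real $u$, at $T=\tau|\epsilon|$ and $\mu=n+n^2\epsilon+u|\epsilon|$,*
$$p=c_n(1+\epsilon)+n(\mu-n)+|\epsilon|\,f^\pm(\tau,u)+o(\epsilon)\qquad\text{as }\epsilon\to0^\pm\tag{6}$$
*Moreover, for any $\zeta>0$,*
$$\lim_{\tau\to0}\tau^{-1}f^+(\tau,\tau\ln\zeta)=\ln y,\qquad y-\zeta y^{-2n}=1,\quad y>1\tag{7}$$

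Call $p_n=c_n(1+\epsilon)+n(\mu-n)$ the pressure of the filled levels. By convexity, the filling tends to $n+\sigma$ with $\sigma=\zeta\partial_\zeta\ln y$. Hence, when $\epsilon\to0^+$ and then $T/\epsilon\to0$,
$$\frac{p-p_n}{T}\ \longrightarrow\ \ln\Big(1+\frac{\sigma}{1-(2n+1)\sigma}\Big)\tag{8}$$
This is the counterpart of (1) in level $n$.

Ordinary perturbation theory cannot prove (6), since $E_j$ has infinite range and grows with the size of the system. The proof has six steps :

i) describe an anyon state locally

ii) bound $K$ from below by a short range operator of order $\epsilon$

iii) compute that operator to first order

iv) build homogeneous droplets

v) match upper and lower bounds on the pressure

vi) take the low temperature limit.

The constants $c,C$ may depend on $n$ and on other fixed parameters, but never on $\epsilon$ or on the size of the system. Standard properties of the entropy [12] are used freely.

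&nbsp;

**i)** What is the state of the anyons in a square $Q$ of centre $x_Q$ ? The fluxes outside $Q$ are removed by the gauge factor
$$\exp\Big(-i\epsilon\sum_{z_j\in Q,\ z_l\notin Q}{\rm Arg}\,\frac{z_j-z_l}{x_Q-z_l}\Big)$$
Let $\Gamma_Q$ be the restriction to $Q$ of the transformed state.

For a family of disjoint convex sets, $\arg(z_j-z_l)$ has a continuous branch on each pair of sets. One gauge transformation therefore removes all mutual fluxes, as in [9], and the supremum in (3) is superadditive over such containers. This transformation differs from the previous one by a phase which depends only on the particle number in $Q$ and on the positions outside $Q$. Such a phase does not change $\Gamma_Q$. Thus, for any tiling,
$$S(\Gamma)\le\sum_QS(\Gamma_Q),\qquad\Gamma(K+N/2)=\sum_Q\Gamma_Q(H_{\epsilon,Q})\tag{9}$$
where $H_{\epsilon,Q}$ is the Neumann kinetic energy of anyons in $Q$. For $N$ particles in a square of fixed size,
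$$H_{\epsilon,Q}\ge cN^2-CN,\qquad{\rm Tr}_N\,e^{-sH_{\epsilon,Q}}\le C_s^N,\qquad\pm(H_{\epsilon,Q}-H_{0,Q})\le C_N|\epsilon|(H_{0,Q}+1)\tag{10}$$
The first bound follows from Theorem 2.1 of [9]: without external field, the Neumann energy in the unit square is at least $C_1|\alpha|N^2(1-O(1/N))$, with $\alpha$ reduced to $[-1,1]$. The external vector potential is bounded on $Q$ and only changes the constants. The second bound is the diamagnetic inequality. The third follows from Hardy's inequality for antisymmetric functions.

By (9) and (10), the supremum in (3) is $O(N_L)$, so its limit exists. Also, nearly optimal states have $\Gamma(K+N)\le CN_L$.

Now take $\epsilon_i\to0$ and states $\Gamma_i$ with this last property, in growing squares or disks $\Lambda_i$. Translate $(\Gamma_i)_{Q+x}$ magnetically back to $Q$, and average over all $x$ within distance $|\Lambda_i|^{1/4}$ of $\Lambda_i$. Call the result $\bar\Gamma_{i,Q}$. By (10), large particle numbers have uniformly small weight, and each sector has bounded $H_{0,Q}$ for large $i$. Along a subsequence, $\bar\Gamma_{i,Q}$ therefore converges in trace norm to some $\omega_Q$.

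For $Q\subset Q'$, the two gauges differ by a phase at most $\pi|\epsilon_i|N_{Q'}^2$, apart from phases which do not affect $\Gamma_Q$. So the $\omega_Q$ are the restrictions of one fermionic state $\omega$, invariant under magnetic translations. Write $\omega[X]$ for the mean of an extensive observable per flux quantum. Put $s(\omega)=\inf\pi S(\omega_Q)/|Q|$, over squares of integer side. Then
$$\frac{\Gamma_i(N)}{N_L}\to\omega[N],\qquad\liminf\frac{\Gamma_i(K)}{N_L}\ge\omega[K_0],\qquad\limsup\frac{S(\Gamma_i)}{N_L}\le s(\omega)\tag{11}$$
The first two statements follow from (10). For the third, average (9) over the position of the tiling and use concavity, which bounds the entropy density by $S(\bar\Gamma_{i,Q})/|Q|$. By (10), $e^{-sH_{\epsilon_i,Q}}\to e^{-sH_{0,Q}}$ in trace norm. Lower semicontinuity of the entropy relative to these Gibbs states gives $\limsup S(\bar\Gamma_{i,Q})\le S(\omega_Q)+Cs$ for every $s>0$.

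One more entropy bound is needed. A fermionic state with one-body density matrix $\gamma$ has
$$S\le-{\rm Tr}\,[\gamma\ln\gamma+(1-\gamma)\ln(1-\gamma)]\le C\,[{\rm Tr}\,\gamma(1-\gamma)]^{1/2}[{\rm Tr}\,\gamma^{2/3}]^{1/2}\tag{12}$$
By concavity, ${\rm Tr}\,\gamma^{2/3}\le\sum_Q{\rm Tr}(1_Q\gamma1_Q)^{2/3}$ over unit squares. For states in the levels $k\le n$, each term is bounded, because the $P_k$ have smooth kernels. In particular, (11) remains true at $\epsilon_i=0$ for such states with Gaussian tails outside $\Lambda_i$.

&nbsp;

**ii)** How can the Pauli principle be used without losing gauge covariance ? As in magnetic perturbation theory [13], one moves particles along straight lines. For particle $j$, the unitary $U_v^{(j)}=\exp(\bar vA_j-vA_j^\dagger)$ is
$$U^{(j)}_v\psi=e^{i\,{\rm Im}(\bar vz_j)}\exp\Big(i\epsilon\sum_{l\ne j}{\rm Arg}\,\frac{z_j-z_l}{z_j+v-z_l}\Big)\,\psi(\dots,z_j+v,\dots)$$
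The product $U_vU_{v'}$ equals $U_{v+v'}$ times a constant phase, and times $e^{\pm2\pi i\epsilon}$ for each particle in the triangle $(z_j,z_j+v,z_j+v+v')$.

Call an operator *short range* if it has the form
$$\sum_j\int d\Omega(t)\,\exp\Big(i\epsilon\sum_{l\ne j}\varphi_t(z_l-z_j)\Big)U^{(j)}_{v_t}\tag{13}$$
with the following data, all independent of $\epsilon$. The real functions $\varphi_t$ are uniformly bounded and supported in $|z|\le r_t$, one has $|v_t|\le r_t$, and the complex measure $\Omega$ satisfies $\int(1+r_t)^4|d\Omega|<\infty$.

Define $B_j=\int h(|v|)\,v\,U_v^{(j)}d^2v$, where, in terms of Laguerre polynomials,
$$h(r)=\frac{e^{-r^2/2}}\pi\Big[\frac{n+1}{r^2}-\sum_{k=1}^n\frac{n+1-k}kL^1_{k-1}(r^2)\Big]$$
At $\epsilon=0$, $\langle k-1|U_v|k\rangle=k^{-1/2}\bar v\,L^1_{k-1}(|v|^2)e^{-|v|^2/2}$. Orthogonality and $\int_0^\infty L^1_{k-1}(s)e^{-s}ds=1$ then give
$$(a-B)|k,m\rangle=k^{-1/2}(k-n-1)_+\,|k-1,m\rangle\tag{14}$$
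Consider the nonnegative form
$$\Sigma_j=\tfrac12(A_j-B_j)^\dagger(A_j-B_j)+\tfrac12(A_j-B_j)(A_j-B_j)^\dagger$$
Since $\bar vA-vA^\dagger$ generates the group $s\mapsto U_{sv}$, its cross term is, with $r=|v|$,
$${\rm Re}\big[\langle A\psi,B\psi\rangle+\langle A^\dagger\psi,B^\dagger\psi\rangle\big]=-\int h\,r\partial_r\langle\psi,U_v\psi\rangle\,d^2v=2(n+1)\|\psi\|^2+\int\frac{(r^2h)'}r\langle\psi,U_v\psi\rangle\,d^2v$$
Together with the product rule, this shows that $K-\sum_j\Sigma_j$ is short range.

At $\epsilon=0$, consider the one-body operator
$$X=a^\dagger a-\Sigma-n+\sum_{k<n}(n-k)P_k$$
By (14), its eigenvalue $X_k$ on level $k$ vanishes for $k\le n$. For $k>n$,
$$X_k=k-n-\frac{(k-n-1)^2}{2k}-\frac{(k-n)^2}{2(k+1)}\ge\frac12$$
The operator $X$ belongs to the commutative Banach algebra of operators ${\rm const}+\int f(|v|)U_vd^2v$ with $\int(1+|v|)^4|f|<\infty$. The $P_k$ correspond to the Laguerre functions, whose span is dense among such $f$. The characters of the algebra are therefore the eigenvalues on the levels and their limit. So $0$ is isolated in the spectrum of $X$, and the holomorphic functional calculus puts $D=X^{1/2}$ in the algebra. Let $D_j$ be the same integral as $D$, with $U_v^{(j)}$ in place of $U_v$.

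Next, let $\phi_{k,x}$ be the orbital $|k,0\rangle$ translated to $x$, and $\pi_{k,x}$ its projector, so that $\pi^{-1}\int\pi_{k,x}d^2x=P_k$. Let $\vartheta_x(z,z')$ be the symmetric function equal to ${\rm Arg}\frac{z-z'}{x-z'}$ when $|z-x|<|z'-x|$. Put
$$N_{k,x}=e^{i\epsilon\Theta_x}\sum_j\pi^{(j)}_{k,x}\,e^{-i\epsilon\Theta_x},\qquad\Theta_x=\sum_{j<l}\vartheta_x(z_j,z_l)$$
The factor $e^{-i\epsilon\Theta_x}$ preserves antisymmetry. For states in $\Lambda$, the Pauli principle thus gives $N_{k,x}\le\|1_\Lambda\phi_{k,x}\|^2$, and so $\pi^{-1}\int N_{k,x}d^2x\le N_L$.

This integral is also short range. Indeed, suppose $z_l$ is farther from $x$ than both the old and the new position of particle $j$. Then the difference of the two $\vartheta_x$ is exactly the straight line phase.

It follows that
$$R_\epsilon=K-nN-\sum_j(\Sigma_j+D_j^\dagger D_j)+\sum_{k<n}\frac{n-k}\pi\int N_{k,x}\,d^2x\tag{15}$$
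is short range, and that in $\Lambda$
$$K-nN+c_nN_L\ge R_\epsilon\tag{16}$$
By the choice of $D$, $R_0=0$. The Weyl transform is injective, so the image of $\Omega$ under $t\mapsto v_t$ vanishes. One may therefore subtract $1$ from the exponential in (13):
$$R_\epsilon=\sum_j\int d\Omega(t)\Big[\exp\Big(i\epsilon\sum_{l\ne j}\varphi_t(z_l-z_j)\Big)-1\Big]U^{(j)}_{v_t}\tag{17}$$
Its derivative at $\epsilon=0$ is a translation invariant two-body operator $W$.

&nbsp;

**iii)** Given $\rho$ as in (5), let the *droplet* $\hat\rho$ be obtained by filling the orbitals $|k,m\rangle$ with $k<n$, $m<M$. In this state, $\Sigma_j$ and $D_j^\dagger D_j$ are $O(\epsilon^2)$ at fixed $M$. Differentiating (15) gives
$$\hat\rho(W)=\hat\rho(\dot K)+\sum_{k<n}\frac{n-k}\pi\int\hat\rho(\dot N_{k,x})\,d^2x\tag{18}$$

The first term is a sum over pairs of ${\rm Re}\,z^{-1}a$, in the relative variable $z=(z_j-z_l)/\sqrt2$. At odd relative angular momentum $J$, this form equals $\frac12-J/(2|z|^2)$. Since $\hat\rho$ commutes with $K_0$, only its diagonal elements count. In a Landau orbital $\langle|z|^{-2}\rangle=1/|J|$. Therefore $\hat\rho(\dot K)=\hat\rho(\mathcal P)$, where $\mathcal P$ is *the number of pairs with negative relative angular momentum*.

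One has $J=m-r$, where $m$ and $r$ are the relative guiding centre and cyclotron quantum numbers. For two particles in level $n$, expand
$$(a_1^\dagger a_2^\dagger)^n=2^{-n}(a_+^{\dagger2}-a_-^{\dagger2})^n,\qquad a_\pm=(a_1\pm a_2)/\sqrt2$$
This shows that $r=2k$ has probability $w_k$. The restriction of $\mathcal P$ to level $n$ is thus $\mathcal V$.

Now take a particle in level $k$ and a filled level $k'$. The centre of mass degeneracy gives a factor $2$, and antisymmetry gives another. There are $\lceil r/2\rceil$ values $m<r$ with $J$ odd. Since $\langle r\rangle=(k+k')/2$ and $\langle(-1)^r\rangle=\delta_{kk'}$, the direct minus exchange energy is
$$4\langle\lceil r/2\rceil\rangle=k+k'+1-\delta_{kk'}\tag{19}$$
On these levels $\mathcal P$ has Gaussian range, so the edge contributes $O(\sqrt M)$. Summing (19),
$$\hat\rho(\mathcal P)=\tfrac12(n^3-n)M+(n^2+c_n)\rho(N)+\rho(\mathcal V)+O(\sqrt M)\tag{20}$$

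The second term of (18) expresses Středa's rule [14], that added flux draws particles into each filled level. Precisely, for $k<n$,
$$\frac1\pi\int\hat\rho(\dot N_{k,x})\,d^2x=-\hat\rho(N)+O(\sqrt M\ln M)\tag{21}$$
To prove it, let $\gamma$ and $\varrho$ be the one-body density matrix and the density of $\hat\rho$. Wick's rule holds except for pairs lying entirely in level $n$, and $\pi_{k,x}$ annihilates these. Hence, with $\mathsf S$ the exchange operator,
$$\hat\rho(\dot N_{k,x})={\rm Tr}\,\vartheta_x(1-\mathsf S)(\eta_x\otimes\gamma),\qquad\eta_x=i[\pi_{k,x},\gamma]$$
Put
$$F(x)=\langle\phi_{k,x},\gamma\phi_{k,x}\rangle=e^{-|x|^2}\sum_{m<M}\frac{|x|^{2m}}{m!},\qquad\kappa=\sqrt{F(1-F)}$$
so that $\int\kappa\,d^2x=O(\sqrt M)$. The rank two operator $\eta_x$ is built from the Gaussian $\phi_{k,x}$ and the vector $(\gamma-F)\phi_{k,x}$, whose norm is $\kappa$. By Cauchy-Schwarz, the exchange term is $O(\kappa)$, and so is $\int|\eta_x(z,z)|(1+|z-x|)^2d^2z$.

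In the direct term, replace $\vartheta_x(z,z')$ by ${\rm Im}\frac{z-x}{x-z'}$. The error is at most $C\min(s,s^2)$, with $s=|z-x|/|z'-x|$. As $\varrho$ is bounded and has mass $O(M)$, it contributes $O(\kappa\ln M)$. Finally ${\rm Tr}\,\eta_x=0$, and
$${\rm Tr}\,\eta_xz=i\langle\phi_{k,x},[\gamma,b^\dagger]\phi_{k,x}\rangle=i\,\partial_{\bar x}F$$
The main term is therefore
$$\frac1\pi\,{\rm Re}\iint\varrho(z')\frac{\partial_{\bar x}F}{x-z'}\,d^2x\,d^2z'=-\int\varrho F=-\hat\rho(N)+O(\sqrt M)$$
which proves (21). Altogether, uniformly in $\rho$,
$$\hat\rho(W)=\hat\rho(\mathcal P-c_nN)+o(M)=-c_nM+n^2\rho(N)+\rho(\mathcal V)+o(M)\tag{22}$$

&nbsp;

**iv)** Let $\mathcal M_n$ be the set of translation invariant fermionic states whose one-body density matrix is $\sum_{k<n}P_k+\sigma P_n$ for some $\sigma=\sigma(\omega)$.

On the levels $k\le n$, the field $\Psi(z)$ is a bounded operator. The densities of $N$ and $W$ are then norm convergent integrals of products of fields. The same holds for $\mathcal V$. Indeed, let $\mathsf n_m(x)$ be the occupation number of $|n,m\rangle$ translated to $x$. The antisymmetric pair states of total guiding centre momentum $2k$ contain each odd relative momentum below $2k$ once. Integrating over the centre of mass,
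$$\mathcal V=\frac2\pi\int d^2x\sum_{k=1}^nw_k\sum_{m<k}\mathsf n_m(x)\,\mathsf n_{2k-m}(x)\tag{23}$$
All three densities are thus continuous under weak convergence of states in these levels.

*Given $\omega\in\mathcal M_n$ and $\delta>0$, there are a number $\bar\nu$ and, for every large $M$, a state $\rho$ such that*
$$\frac{S(\rho)}M\ge s(\omega)-\delta,\qquad\Big|\frac{\hat\rho(X)}M-\omega[X]\Big|\le\delta\quad\text{for }X=N,\ \mathcal V,\ W\tag{24}$$
$$\hat\rho(N)=\bar\nu M+O(\sqrt M),\qquad\hat\rho\Big(\sum_j|E_j-\bar\nu z_j/2|^2\Big)\le CM\ln^2M\tag{25}$$

To construct it, tile the plane with squares of large integer side $\ell$. Let $\Gamma$ be the product of the $\omega_Q$ over the tiles inside the disk $|z|^2<M$, with vacuum elsewhere. Let $\rho$ be the restriction of $\Gamma$ to the orbitals $|n,m\rangle$, $m<M$.

Any fixed test functions, translated to a point of the disk, lie almost entirely in one tile for most such points. So the space average of $\hat\rho$ tends weakly to $\omega$ when $M\to\infty$ and then $\ell\to\infty$. This gives the second part of (24).

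Cutting along the tiles changes the population of each level by $O(\ell)$ per tile. Thus $\Gamma$ has $O(M/\ell)+o(M)$ holes in the orbitals $k<n$, $m<M$. The same bound holds for its particles outside the orbitals $k\le n$, $m<M$. By (12), its restriction to the complement of the orbitals of $\rho$ has entropy $O(M/\sqrt\ell)+o(M)$. Since $S(\Gamma)\ge Ms(\omega)-o(M)$, subadditivity gives the first part of (24).

Now fix $\ell$. The density $\varrho$ of $\hat\rho$ is a bounded periodic function inside the disk and zero outside, up to an error decaying exponentially away from the edge. Let $\bar\nu/\pi$ be the mean of this periodic function. The first part of (25) follows.

For the second part, split $1/(2\bar z)$ at $|z|=1$. The inner part contributes $O(M)$. Indeed, boundedness of the fields and of their covariant derivatives, with $\Psi(z)^2=0$, bounds the pair density by $C\varrho(z)|z-z'|^2$ and the triple density by $C\varrho(z)$.

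Call $g$ the outer part, and put $\Phi(z)=\sum_lg(z-z_l)-\bar\nu z/2$. A uniform disk creates the field $\bar\nu z/2$. Each tile at distance $r$ corrects it by $O(r^{-2})$, and the edge corrects it by $O(\ln M)$. Hence
$$|\hat\rho(\Phi(z))|\le C\ln M+C(|z|-\sqrt M)_+$$
In a product of number conserving states, the variance of a one-body operator $X$ is at most ${\rm Tr}\,\gamma X^\dagger X$ plus the variances of its diagonal blocks. Apply this first to the filled, partly filled and empty orbitals of $\hat\rho$. Then apply it in $\Gamma$ to the remaining block, with the tiles as factors. A tile contributes at most $\|X_{QQ}\|^2\omega(N_Q^2)$. Both steps are controlled by $\int|g|^2$ over the droplet, so the variance of $\Phi(z)$ is $O(\ln M)$.

Finally, on a droplet wavefunction $\psi$, the field $\Psi(z)$ may be replaced by its projection on the $(n+1)M$ orbitals. The norm $\iota(z)$ of this projection has Gaussian tails, and $\int\iota^2=(n+1)M$. Commuting it with $\Phi(z)$ gives
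$$\|\Phi(z)\Psi(z)\psi\|\le\iota(z)\big(\|\Phi(z)\psi\|+\|\psi\|\big)$$
Squaring and integrating over $z$ completes (25).

Two consequences follow. By (22) and (24),
$$\omega[W]=-c_n+n^2\sigma+\omega[\mathcal V]\qquad\text{for }\omega\in\mathcal M_n\tag{26}$$
By (24) in one direction, and (11) applied to optimal droplets in the other, the limit (5) exists and
$$f^\pm(\tau,u)=\sup_{\omega\in\mathcal M_n}\big\{\tau s(\omega)+u\sigma\mp\omega[\mathcal V]\big\}\tag{27}$$

&nbsp;

**v)** For the lower bound on $p$, one places a droplet in the mean magnetic field. Put $\xi=(1-\epsilon\bar\nu)^{-1}$ and $\tilde z=\sqrt\xi\,z$. In the new variable, exactly,
$$A_j=\sqrt\xi\,\big[a_j+\epsilon(E_j-\bar\nu\tilde z_j/2)\big]$$
Since $\hat\rho(\sum_j a_j^\dagger\tilde z_j)=\hat\rho(K_0)=n\hat\rho(N)-c_nM$, (25) gives
$$\hat\rho(K-nN)=-c_nM+\epsilon\hat\rho(\mathcal P)+O(\epsilon^2M\ln^2M)\tag{28}$$
Take a disk of radius $R$ with $\epsilon^{-4}\le R\le\exp(C\ln^2|\epsilon|)$, and let $M=\lfloor\xi(R-\sqrt R)^2\rfloor$. Multiplication by a cutoff within unit distance of the wall changes norms and energies by $O(e^{-cR})$ on the Fock space of the droplet orbitals. It is therefore negligible, by the min-max principle.

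By (25), $M=R^2+\epsilon\hat\rho(N)+o(\epsilon)R^2$. By (22) and (28), the supremum in (3) for this disk is at least
$$c_nR^2-\epsilon\hat\rho(W)+(\mu-n)\hat\rho(N)+TS(\rho)-o(\epsilon)R^2$$

Such disks fill a square up to a fraction $O(\epsilon^2)$, by a construction in the manner of [15]. Inscribe a disk in the square. Cut the square into squares about $\epsilon^2$ times as wide, and repeat in those which miss the disk. Those which straddle the circle have relative area $O(\epsilon^2)$. Those which miss it have relative area less than $1/4$. Thus $O(\ln|\epsilon|^{-1})$ rounds suffice, and the radii stay in the required range.

Superadditivity and (24), with $\delta\to0$ at the end, give for every $\omega\in\mathcal M_n$
$$p\ge c_n-\epsilon\,\omega[W]+(\mu-n)\,\omega[N]+Ts(\omega)-o(\epsilon)\tag{29}$$

For the upper bound, take $\epsilon_i\to0^\pm$. Choose large squares and states $\Gamma_i$ which attain $p$ within $\epsilon_i^2$, and let $\omega$ be a limit as in (11). By (29),
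$$\limsup\Gamma_i(K-nN)/N_L\le-c_n$$
On the other hand, the one-body density matrix of $\omega$ commutes with magnetic translations. It is therefore a matrix $0\le(\gamma_{kk'})\le1$ in the level index, and
$$\omega[K_0-nN]=\sum_k(k-n)\gamma_{kk}\ge-c_n$$
By (11), equality holds. Hence $\omega\in\mathcal M_n$, and no energy is lost in the limit: $\bar\Gamma_{i,Q}(H_{\epsilon_i,Q})\to\omega_Q(H_{0,Q})$. The energy of each particle number sector is lower semicontinuous, so the large sectors carry uniformly little energy. By (10), $N_Q^2$ is uniformly integrable.

Now fix $t$ in (17), and restrict $z_j$ to a unit square. In the gauge of a concentric square $Q$ of side $2r_t+2$, this term acts inside $Q$ only. Divided by $\epsilon_i$, it is bounded by $CN_Q^2$, and it converges in norm on each sector. Its average expectation therefore converges. That expectation is also at most $C(1+r_t)^4$, by (10) on unit squares. Dominated convergence in $t$ gives
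$$\Gamma_i(R_{\epsilon_i})/(\epsilon_iN_L)\to\omega[W]$$
Inserted in (16), this gives the reverse of (29) for this $\omega$, along the subsequence. With (26) and (27), the two bounds prove (6).

&nbsp;

**vi)** Why does $\mathcal V$ lead to exclusion statistics ? Identify $|n,m\rangle$ with $|0,m\rangle$. The zero modes of $\mathcal V$ then form the space $\mathcal Z$ of antisymmetric polynomials divisible by $\Delta^q$, where $\Delta=\prod_{i<j}(z_i-z_j)$.

A basis of $\mathcal Z$ is $\Delta^{q-1}$ times the Slater determinants. Each basis vector is labelled by its *root* $\lambda$, a set of exponents with $\lambda_i-\lambda_{i+1}\ge q$ which dominates all its other monomials [16]. Let $\Xi_M$ be the sum of $\zeta^N$ over the roots with entries below $M$. One has $\Xi_M=\Xi_{M-1}+\zeta\,\Xi_{M-q}$, so $M^{-1}\ln\Xi_M\to\ln y$. This familiar counting gives the lower bound in (7).

The upper bound needs more, because $M\to\infty$ is taken before $\tau\to0$. Optimal states in (5) have $\rho(\mathcal V)\le C\tau M$. By (11), it suffices to prove
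$$s(\omega)+\sigma\ln\zeta\le\ln y\qquad\text{if }\omega\in\mathcal M_0\text{ and }\omega[\mathcal V]=0\tag{30}$$

Let $\chi=\exp[-\frac12(|z|-\sqrt M)_+^2]$. Let $\omega^\chi$ be the Fock space state whose correlation functions are those of $\omega$, with $\Psi$ replaced by $\chi\Psi$. It has $\sigma M+o(M)$ particles, and it agrees with $\omega$ on the disk $|z|^2<M$. By (12) and the triangle inequality, the entropy of $\omega$ in this disk is at most $S(\omega^\chi)+O(\sqrt M)$. Filling a square with disks, and using (12) on the uncovered part, one gets
$$s(\omega)\le\limsup_{M\to\infty}S(\omega^\chi)/M$$

Remove the matrix elements of $\omega^\chi$ between different total degrees $L$. This only raises its entropy. The pair density is $O(|z-z'|^{2q})$, so each block $(N,L)$ is supported in $\mathcal Z$, with one-body weight $\chi^2e^{-|z|^2}$. Monomials are orthogonal for this weight.

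Fix a small $\delta>0$ and $M'=\lceil(1+\delta)M\rceil$. Let $\Pi_*$ project on the monomials with all exponents below $M'$. For $m>M$, the occupation of $z^m$ is at most $Ce^{-c(\sqrt m-\sqrt M)^2}$. Hence $\omega^\chi(\Pi_*)\to1$ and $\omega^\chi(L)\le CM^2$. One must show that the roots, too, hardly go beyond $M'$.

Work in a block with $N\le M'$ and $L\le M'^2$; the others have vanishing total weight. Put
$$G=\sum_j(z_j\partial_j)^2,\qquad Y=2q(q-1)\sum_{i<j}\frac{z_iz_j}{(z_i-z_j)^2}$$
Sutherland's operator $H=G-Y$ preserves $\mathcal Z$. It is triangular in the dominance order of the roots, with diagonal entries $G(\lambda)=\sum\lambda_i^2$ [16].

In the present norm, $Y$ is small. The logarithm of the weight has bounded Laplacian. By the submean inequality, a normalized one-body function vanishing at $z_i$ is therefore bounded by $C\min(1,|z-z_i|)$. By the Pauli principle, the density of the other particles, given $z_i$, is at most $C\min(1,|z-z_i|^2)$. The conditional mean of $\sum_{j\ne i}|z_i-z_j|^{-2}$ is then at most $C\ln(N+1)$. Also $\sum_i|z_i|^2\le L+N$ as a form, because $\chi$ decreases. These bounds hold for all antisymmetric polynomials of the block, and $Y\psi$ is such a polynomial if $\psi\in\mathcal Z$. Cauchy-Schwarz gives $\|Y\psi\|\le CM^2\ln M\,\|\psi\|$.

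Let $\mathcal Z_E$ be spanned by the basis vectors with $G(\lambda)\le E$. Let $\tilde G$ be the self-adjoint operator on $\mathcal Z$ with these spectral subspaces. Then $H-\tilde G$ is strictly block triangular, so it is the triangular part of $H-H^\dagger$, whose norm is at most $2\|Y\|$. There are at most $L^2+1$ blocks. By dyadic splitting, taking a triangular part multiplies the norm by at most $C\ln M$; the idea is that of Kahan [17]. Thus
$$\|(G-\tilde G)\psi\|\le CM^2\ln^2M\,\|\psi\|\qquad\text{for }\psi\in\mathcal Z\tag{31}$$

Put $d=\delta^3M^3$. Take a smooth partition of unity $\phi_j(E)=\phi(E/d-j)$, with $\phi$ supported in $[-1,1]$. Only $O(\delta^{-3})$ of the operators $\phi_j(G)\Pi_*$ are nonzero. By (31) and Duhamel's formula, $\phi_j(G)-\phi_j(\tilde G)\to0$ in norm on $\mathcal Z$, uniformly over the blocks. So $\phi_j(G)\Pi_*\psi$ lies within $\|(1-\Pi_*)\psi\|+o(1)\|\psi\|$ of $\mathcal Z_{(j+1)d}$.

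The function
$$G'(\lambda)=\sum_i\big[\lambda_i^2-(\lambda_i-M')_+^2\big]$$
is convex and symmetric, so it increases in the dominance order. It equals $G$ on the range of $\Pi_*$. Let $\mathcal Z'_j\subset\mathcal Z_{(j+1)d}$ be spanned by the basis vectors with $G'(\lambda)<(j-1)d$. All their monomials obey the same inequality, so $\phi_j(G)\Pi_*\psi$ is exactly orthogonal to $\mathcal Z'_j$.

Summing over the relevant $j$ and over the blocks, $\omega^\chi$ has weight $1-\eta_M\to1$ in the space
$$\mathcal Y=\bigoplus_{N,L}\sum_j\big(\mathcal Z_{(j+1)d}\ominus\mathcal Z'_j\big)$$
The dimension of each term counts roots with $\sum_i(\lambda_i-M')_+^2\le2d$. Hence, with $s=(\delta M)^{-2}$,
$${\rm Tr}_{\mathcal Y}\,\zeta^N\le C\delta^{-3}\,\Xi_{M'}\,e^{2sd}\prod_{r\ge0}\big(1+\zeta e^{-sr^2}\big)\le C\delta^{-3}\,\Xi_{M'}\,e^{C\delta M}$$
For the remaining weight, comparison with free fermions of energy $L$ shows that any state has $S+\langle N\rangle\ln\zeta\le C\sqrt{1+\langle L\rangle}$. Splitting $\omega^\chi$ along $\mathcal Y$ and its complement,
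$$S(\omega^\chi)+\omega^\chi(N)\ln\zeta\le\ln2+\ln{\rm Tr}_{\mathcal Y}\,\zeta^N+C\sqrt{\eta_M}\,M$$
Divide by $M$, let $M\to\infty$, and then $\delta\to0$. This proves (30), and with it (7) and (8).

&nbsp;

What does (6) say at zero temperature ? For $\epsilon>0$, $f^+(0,u)=0$ when $u\le0$. When $u\to0^+$, $f^+(0,u)=u/q+o(u)$: the Laughlin state gives the lower bound, and (7) with $\zeta\to\infty$ gives the upper bound. So, on the scale $\epsilon$, level $n$ opens at $\mu=n+n^2\epsilon$, where the filling jumps from $n$ to
$$n+\frac1{2n+1}=\frac43,\ \frac{11}5,\ \frac{22}7,\ \dots$$
In particular, the critical filling of (1) is exceeded once the pressure reaches $p=1+2\epsilon+o(\epsilon)$.

By (19), a particle in level $n$ has energy $2n$ with the same level filled. The particle-hole transformation in (5) then gives
$$f^+(\tau,u)=u-n+f^+(\tau,2n-u)$$
The holes therefore also obey exclusion statistics with parameter $2n+1$, and the level is full at $\mu=n+(n^2+2n)\epsilon$.

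For $\epsilon<0$, the statistical interaction is attractive. Using $\mathsf n_{2k-m}\le1$ and $\sum_kkw_k=n/2$ in (23), one finds $\mathcal V\le nN$. The filled level attains this bound up to $o(M)$, so
$$f^-(0,u)=\max(0,u+n)$$
On the scale $|\epsilon|$, the filling jumps directly from $n$ to $n+1$, at $\mu=n+n(n+1)\epsilon$.

These results are asymptotic near the Fermi point. The proof gives no rate for the $o(\epsilon)$ in (6), and it leaves open whether the jumps and plateaus stay sharp at fixed $\epsilon\ne0$.
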